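\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\bH{\mathbf H}
\newcommand\bX{\mathbf X}
\newcommand\bb{\boldsymbol\beta}
\newcommand\bd{\boldsymbol\delta}
\newcommand\bl{\boldsymbol\lambda}
\newcommand\bu{\mathbf u}
\newcommand\bw{\mathbf w}
\newcommand\cov{{\boldsymbol\Gamma}}
\newcommand\est[1]{\widehat{\boldsymbol\beta}_{#1}}
\newcommand\mh{\widehat m}
\newcommand\n[1]{\|#1\|}
\newcommand\ps[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Group-Lasso in infinite dimension: a short proof of the sparsity
oracle inequality with selected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the covariates of a linear model are curves, the Group-Lasso can be
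computed on nested finite-dimensional subspaces, and the dimension can then
be chosen by penalized least squares. Roche (2023) obtained a sparsity oracle
inequality for this estimator. We give an elementary proof of about one page,
which requires no probabilistic analysis of the Lasso. The Lasso enters only
through a deterministic bound on its residuals, and the noise only through
the maximum of $n$ real Gaussian variables. The inequality comes out with
better constants and holds for all tuning parameters at once. For a leading
constant $1+\eta$, the constant of the dimension penalty has to be at least of
order $1/\eta$; an example shows that this dependence, absent from the original
statement, is unavoidable. We also derive a corrected form of the
corresponding bound on the out-of-sample prediction error.
\end{abstract}

\section{Introduction}

Many regression problems involve several covariates of which some are curves
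\citep{RS05}. It is then natural to let the $j$-th covariate take its values
in a separable Hilbert space $(\mathbb H_j,\n\cdot_j)$, and to work in the
product $\bH=\mathbb H_1\times\dots\times\mathbb H_p$, with scalar product
$\ps\cdot\cdot$ and norm $\n\cdot$. In the multivariate functional linear
model, one observes
\begin{equation}\label{eq:model}
Y_i=\ps{\bb^*}{\bX_i}+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $n\ge2$, the slope $\bb^*\in\bH$ is unknown and the $\varepsilon_i$ are
i.i.d.\ $\mathcal N(0,\sigma^2)$. The design
$\bX_i=(X_i^1,\dots,X_i^p)$ is either deterministic or independent of the
noise.

In finite dimension, the standard tools for selecting covariates are the
Lasso \citep{T96} and the Group-Lasso \citep{YL06}. Sparsity oracle
inequalities under restricted eigenvalue conditions were proved for them by
\citet{BRT09} and \citet{LPGT11}, and with leading constant one by
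\citet{KLT11} and \citet{BT17}. For infinite dictionaries, \citet{MM10}
compute the Lasso on nested truncations, select the truncation level from the
data, and prove an $\ell_1$-oracle inequality.

The procedure studied here is due to \citet{R23}. Let $\bH^{(m)}$ be the span
of the first $m$ vectors of an orthonormal basis of $\bH$, which may depend on
the design. Given positive weights $\bl=(\lambda_1,\dots,\lambda_p)$, put
\[
\gamma_n(\bb)=\frac1n\sum_{i=1}^n\big(Y_i-\ps\bb{\bX_i}\big)^2,\qquad
\Omega(\bb)=\sum_{j=1}^p\lambda_j\n{\beta_j}_j .
\]
For $\kappa>0$ and $N_n\le\min\{n,\dim\bH\}$, the estimator is $\est\mh$, where
\begin{align}
\est m&\in\operatorname*{arg\,min}_{\bb\in\bH^{(m)}}
\big\{\gamma_n(\bb)+2\Omega(\bb)\big\},\label{eq:lasso}\\
\mh&\in\operatorname*{arg\,min}_{1\le m\le N_n}
\Big\{\gamma_n(\est m)+\kappa\sigma^2\frac{m\log n}n\Big\}.\label{eq:select}
\end{align}
Its main guarantee is the sparsity oracle inequality of
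\citet[Theorem~1]{R23}, recalled in \eqref{eq:roche} below. We follow the
numbering of the arXiv version of that paper.

\subsection*{Contribution of the paper}

The only earlier proof of this inequality that we know is the original one. It
has two stages. First, the loss of each $\est m$ is bounded. This uses
subdifferential calculus, Gaussian concentration in each $\mathbb H_j$, and
weights $\lambda_j$ large enough to dominate the noise. Second, the loss of
$\est\mh$ is compared with that of $\est m$, by a Hanson--Wright type
inequality and a union bound over pairs of dimensions. General results on
estimator selection, such as those of \citet{BGH14}, concern the second stage
and leave the first one to be done.

We show that the first stage can be dispensed with. The rule
\eqref{eq:select} sees $\est m$ only through $\gamma_n(\est m)$, and this
quantity has a \emph{deterministic} bound in terms of $\gamma_n(\bb)$, for any
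sparse $\bb\in\bH^{(m)}$ (Section~\ref{sec:RE}). We can therefore compare
$\est\mh$ directly with $\bb$, without ever bounding the loss of $\est m$. The
noise appears once, and the dimension penalty absorbs it. Neither of the two
concentration inequalities is needed, nor any condition on $\bl$. The result is
Theorem~\ref{thm:main} in Section~\ref{sec:emp}. Its whole proof consists of
Sections~\ref{pf:rss}, \ref{pf:main} and \ref{sec:noise}, and uses no outside
result.

The individual tools are classical. The deterministic bound is the oracle
inequality for the noiseless Lasso \citep[Lemma~2.1]{GB09}, in a form with
leading constant one and with the observed response as target. The strong
convexity step in it is that of \citet[Lemma~A.2]{BLT18}. Absorbing the noise
in a dimension penalty is the method of \citet{BBM99} and \citet{BM01}, which
Roche also follows. Bounding all noise coordinates at a level of order
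$\sqrt{\log n}$ is familiar from \citet{DJ94}. Our contribution is the way these
tools are combined.

The other results are complements, not needed for Theorem~\ref{thm:main}.
Proposition~\ref{prop:kappa} shows that the threshold on $\kappa$ must depend
on the leading constant, although \citet{R23} describes it as universal.
Section~\ref{sec:pred} deals with the out-of-sample bound of
\citet[Theorem~2]{R23}. We show that it fails as stated, and prove it under an
additional eigenvalue condition.

\subsection*{Notations}

The support of $\bb\in\bH$ is $J(\bb)=\{j:\beta_j\ne0\}$. For $\bu\in\bH$ we
write
\[
\n\bu_n^2=\frac1n\sum_{i=1}^n\ps\bu{\bX_i}^2,\qquad
\nu_n(\bu)=\frac1n\sum_{i=1}^n\varepsilon_i\ps\bu{\bX_i}.
\]
We set $\tau=\sigma\sqrt{\log(n)/n}$, so that the penalty in
\eqref{eq:select} is $\kappa m\tau^2$. The space $\R^n$ carries the scalar
product $(x|y)=n^{-1}\sum_ix_iy_i$, with norm $|\cdot|$. The letter $Z$ denotes
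a standard normal variable.

\section{Restricted eigenvalues and the residuals of the Group-Lasso}
\label{sec:RE}

For a sparsity level $s\in\{1,\dots,p\}$, \citet{R23} attaches to
$\bH^{(m)}$ the restricted eigenvalue
\begin{equation}\label{eq:RE}
\tilde\kappa_n^{(m)}(s)=\inf\frac{\n\bd_n}
{\big(\sum_{j\in J}\n{\delta_j}_j^2\big)^{1/2}},
\end{equation}
where the infimum runs over the sets $J$ with $|J|\le s$ and the nonzero
$\bd\in\bH^{(m)}$ such that
\begin{equation}\label{eq:cone}
\sum_{j\notin J}\lambda_j\n{\delta_j}_j\le3\sum_{j\in J}\lambda_j\n{\delta_j}_j .
\end{equation}
We use the abbreviation
\[
D_m(\bb)=\frac1{\tilde\kappa_n^{(m)}(s)^2}\sum_{j\in J(\bb)}\lambda_j^2,
\]
with $1/0=+\infty$ and $D_m(0)=0$. The next lemma says that the Group-Lasso
fits the data as well as any sparse vector, up to $D_m$.

\begin{lemma}\label{lem:rss}
Whatever the values of $Y_1,\dots,Y_n$, every $\bb\in\bH^{(m)}$ with
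$|J(\bb)|\le s$ satisfies
\[
\gamma_n(\est m)\le\gamma_n(\bb)+D_m(\bb).
\]
\end{lemma}

The proof, in Section~\ref{pf:rss}, makes no use of the model
\eqref{eq:model}.

\section{Sparsity oracle inequality for the empirical prediction error}
\label{sec:emp}

Nothing is assumed about the design in this section.

\begin{theorem}\label{thm:main}
There is an event of probability at least $1-1/n$ on which the following
holds, simultaneously for all positive weights $\bl$, all $s$, all $\eta>0$
and all $\kappa\ge8+16/\eta$. For every $m\le N_n$ and every
$\bb\in\bH^{(m)}$ with $|J(\bb)|\le s$,
\begin{equation}\label{eq:main}
\n{\est\mh-\bb^*}_n^2\le(1+\eta)\n{\bb-\bb^*}_n^2
+\Big(1+\frac\eta2\Big)D_m(\bb)+(2+\eta)\,\kappa\sigma^2\frac{m\log n}n .
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:main}. For comparison,
\citet[Theorem~1]{R23} takes
\begin{equation}\label{eq:lambda}
\lambda_j=A\sigma\sqrt{\frac{q\log p}n}
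\Big(\frac1n\sum_{i=1}^n\n{X_i^j}_j^2\Big)^{1/2},\qquad A\ge4\sqrt2,\quad q>0,
\end{equation}
and states that, for $\kappa>\kappa_{\min}$ and with probability larger than
$1-p^{1-q}-C_{MS}/n$, where $C_{MS}$ is universal,
\begin{multline}\label{eq:roche}
\n{\est\mh-\bb^*}_n^2\le(1+\eta)\min_{m\le N_n}\
\min_{\bb\in\bH^{(m)},\,|J(\bb)|\le s}\Big\{\n{\bb-\bb^*}_n^2+\frac94D_m(\bb)\\
+\frac{2+\eta}{1+\eta}\,\kappa\sigma^2\frac{m\log n}n\Big\}.
\end{multline}
Inequality \eqref{eq:main} implies \eqref{eq:roche} term by term, with
$C_{MS}=1$ and $\kappa_{\min}=8+16/\eta$. It is stronger in several respects.
\begin{itemize}
\item The factor of $D_m(\bb)$ drops from $\frac94(1+\eta)$ to $1+\eta/2$, and
the term $p^{1-q}$ disappears from the probability.
\item The weights are arbitrary. Since the event does not depend on them, they
may be computed from the same data, for instance by cross-validation.
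\item The projection onto $\bH^{(m)}$ need not commute with the coordinate
projections, which is condition $(C_{supp})$ of \citet{R23}.
\end{itemize}

The threshold $\kappa_{\min}$ calls for a comment. In \citet{R23},
\eqref{eq:roche} is asserted for all $\eta>0$ and $\kappa_{\min}$ is said to
be universal. In the proof, however, the events $\mathcal B_m$ depend on
$\eta$, and the value $\kappa_{\min}=2304$ is computed at a level that
corresponds to $\eta=4$. For this $\eta$, Theorem~\ref{thm:main} requires
$\kappa\ge12$. In fact no threshold can serve for all $\eta$.

\begin{proposition}\label{prop:kappa}
Let $n\ge4$, $p=N_n=3$, $\mathbb H_j=\R$ and $s=2$. Take $\bl$ as in
\eqref{eq:lambda}, with $q$ such that $p^{1-q}=1/n$. If
$1/\eta>18A^2+6\kappa$, there are a fixed centered design and a slope $\bb^*$
for which \eqref{eq:roche} fails with probability at least
$\frac12\mathbb P(Z\ge\sqrt{\log n})$.
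\end{proposition}

The proof is in Section~\ref{pf:kappa}. This probability is of order
$(n\log n)^{-1/2}$, so it exceeds $p^{1-q}+C_{MS}/n$ for large $n$. Every valid
threshold therefore satisfies $\kappa_{\min}\ge1/(6\eta)-3A^2$, and the
threshold of Theorem~\ref{thm:main} has the optimal order as $\eta\to0$.

\section{Oracle inequality for the prediction error}
\label{sec:pred}

\subsection{Assumptions and definitions}

We now take the $\bX_i$ i.i.d.\ and centered, and the basis deterministic. Let
$\cov=\mathbb E[\bX_1\otimes\bX_1]$ be the covariance operator and
$\n\bu_\cov^2=\ps{\cov\bu}\bu$. Define $\kappa^{(m)}(s)$ by \eqref{eq:RE} with
$\n\bd_\cov$ in place of $\n\bd_n$. Let $\bw_m$ be the orthogonal projection of
$\bb^*$ onto $(\bH^{(m)})^\perp$, and let
\[
\mu_n=\min\big\{\n\bu_\cov^2:\ \bu\in\bH^{(N_n)},\ \n\bu=1\big\}.
\]
Of the two moment assumptions of \citet{R23} we keep only the second: for some
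$v,c>0$,
\begin{equation}\label{eq:mom}
\mathbb E\n{\bX_1}^{2\ell}\le\frac{\ell!}2v^2c^{\ell-2}
\qquad\text{for all integers }\ell\ge2 .
\end{equation}

\subsection{Sparsity oracle inequality}

\begin{theorem}\label{thm:pred}
Assume \eqref{eq:mom}, $\mu_n>0$ and $\kappa\ge16$. With probability at least
\[
1-\frac1n-2\exp\Big(-\frac{n\mu_n^2}{32v^2+8c\mu_n}\Big),
\]
for all $\bl$ and $s$, all $m\le N_n$ and all $\bb\in\bH^{(m)}$ with
$|J(\bb)|\le s$,
\begin{multline*}
\n{\est\mh-\bb^*}_\cov^2\le48\n{\bb-\bb^*}_\cov^2
+\frac{16}{\kappa^{(m)}(s)^2}\sum_{j\in J(\bb)}\lambda_j^2
+16\kappa\sigma^2\frac{m\log n}n\\
+156\big(\n{\bw_m}_\cov^2+\mu_n\n{\bw_m}^2\big).
\end{multline*}
\end{theorem}

The proof is in Section~\ref{pf:pred}. Up to constants, the bound of
\citet[Theorem~2]{R23} is the one above with $\mu_n$ replaced by
$\kappa^{(m)}(s)^2\ge\mu_n$, and with an additional term
$\log^2(n)/(n\kappa^{(m)}(s)^2)$. (The constraint $|J(\bb)|\le s$ appears in
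its proof.) If $\mu_n\ge\log(n)/\sqrt n$, the exponential above is at most
$\exp(-\log^2(n)/K)\le e^{K/4}/n$, where $K=32v^2+8c$. We then recover that
bound with probability $1-O(1/n)$.

The original statement has no condition on $\mu_n$. Its failure probability is
$p^{1-q}+o(1)$, with constants depending only on the trace and the spectral
radius of $\cov$ and on the moment constants. This is not attainable.

\begin{proposition}\label{prop:mu}
Let $p=N_n=3$, $\mathbb H_j=\R$, $s=2$, and take $\bl$ as in \eqref{eq:lambda}
with $q=2$. For every $n\ge2$ there is a centered design distribution with
$(|X_1^1|,|X_1^2|,|X_1^3|)=(1,1,2)$ almost surely, whose covariance has trace
$6$ and spectral radius $4$, with the following property. Whatever its leading
constant, the bound of \citet[Theorem~2]{R23} fails for some $\bb^*$ with
probability at least $1-2/n$.
\end{proposition}

The proof is in Section~\ref{pf:mu}. The discrepancy comes from the proof of
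\citet[Proposition~4]{R23}, where the spectral radius of an inverse matrix is
identified with the inverse of the spectral radius. The quantity that should
appear there is the smallest eigenvalue, which is $\mu_n$.

\section*{Concluding remarks}

\paragraph{Discussion on the two penalties}
The proof is short because the right-hand side of \eqref{eq:roche} contains
$\sigma^2m\log(n)/n$, which already pays for the noise in the whole of
$\bH^{(m)}$. The term $D_m(\bb)$ only has to pay for shrinkage. Bounds without
a dimension term, such as those of \citet[Proposition~1]{R23} for a fixed $m$
or for the unprojected estimator, do rely on the calibration of $\bl$. We
neither use nor reprove them.

\paragraph{Discussion on the cone}
Lemma~\ref{lem:rss} only involves vectors that satisfy \eqref{eq:cone} with
$1$ in place of $3$. Theorems~\ref{thm:main} and~\ref{thm:pred} thus remain
true for the larger restricted eigenvalues defined by this smaller cone.

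\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:rss}}
\label{pf:rss}

\begin{proof}
Put $F=\gamma_n+2\Omega$, $\bd=\est m-\bb$ and $J=J(\bb)$. The function
$\gamma_n$ is quadratic with quadratic part $\n\cdot_n^2$, and $\Omega$ is
convex. Hence, for $0<t<1$,
\[
F(\est m)\le F\big((1-t)\est m+t\bb\big)
\le(1-t)F(\est m)+tF(\bb)-t(1-t)\n\bd_n^2 .
\]
Subtract $(1-t)F(\est m)$, divide by $t$ and let $t\to0$. This gives
\[
\gamma_n(\est m)-\gamma_n(\bb)\le2\Delta-\n\bd_n^2,
\qquad\text{where }\Delta=\Omega(\bb)-\Omega(\est m).
\]
We may assume $\Delta>0$ and $D_m(\bb)<\infty$, the claim being clear
otherwise. By the triangle inequality,
\[
0<\Delta\le\sum_{j\in J}\lambda_j\n{\delta_j}_j
-\sum_{j\notin J}\lambda_j\n{\delta_j}_j .
\]
So $\bd$ is nonzero and satisfies \eqref{eq:cone}. The Cauchy--Schwarz
inequality and \eqref{eq:RE} then give $\Delta\le\sqrt{D_m(\bb)}\,\n\bd_n$,
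whence $2\Delta-\n\bd_n^2\le D_m(\bb)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

\begin{proof}
We work on the event of Lemma~\ref{lem:noise}, and write
$a=\n{\est\mh-\bb^*}_n$ and $b=\n{\bb-\bb^*}_n$. By \eqref{eq:select} and
Lemma~\ref{lem:rss},
\[
\gamma_n(\est\mh)+\kappa\mh\tau^2\le\gamma_n(\est m)+\kappa m\tau^2
\le\gamma_n(\bb)+D_m(\bb)+\kappa m\tau^2 .
\]
By \eqref{eq:model}, we have
$\gamma_n(\est\mh)-\gamma_n(\bb)=a^2-b^2-2\nu_n(\est\mh-\bb)$. Therefore
\begin{equation}\label{eq:basic}
a^2\le b^2+D_m(\bb)+\kappa(m-\mh)\tau^2+2\nu_n(\est\mh-\bb).
\end{equation}
The vector $\est\mh-\bb$ lies in $\bH^{(\max\{m,\mh\})}$ and has empirical norm
at most $a+b$. Lemma~\ref{lem:noise} and the inequality
$4xy\le\kappa x^2+4y^2/\kappa$ give
\[
2\nu_n(\est\mh-\bb)\le4\tau\sqrt{m+\mh}\,(a+b)
\le\kappa(m+\mh)\tau^2+\frac8\kappa(a^2+b^2).
\]
When this is inserted in \eqref{eq:basic}, the terms in $\mh$ cancel. Since
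$8/\kappa\le\eta/(2+\eta)$, we obtain
\[
\frac2{2+\eta}\,a^2\le\frac{2+2\eta}{2+\eta}\,b^2+D_m(\bb)+2\kappa m\tau^2 .
\]
Multiplying by $1+\eta/2$ gives \eqref{eq:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kappa}}
\label{pf:kappa}

\begin{proof}
Let $e_1,e_2,e_3\in\R^n$ be orthonormal for $(\cdot|\cdot)$ and orthogonal to
the constant vector. Put $h=\tau/\eta$ and $r=A\sigma\sqrt{\log(3n)/n}$, so
that $r^2\le2A^2\tau^2$. By continuity, some $\theta\in(0,\pi/2)$ satisfies
$\sqrt2\,r\cos\theta-h\sin\theta=r$. We use the canonical basis of $\bH=\R^3$
and the design with columns
\[
x_1=e_1,\qquad x_2=e_2,\qquad
x_3=\frac{\cos\theta}{\sqrt2}(e_1+e_2)-\sin\theta\,e_3 .
\]
They are linearly independent unit vectors, so $\lambda_j=r$ for all $j$ and
the minimizers in \eqref{eq:lasso} are unique. For $M>0$, define $\bb^*$ by
$\sum_j\beta_j^*x_j=M(e_1+e_2)-he_3$.

Let $\xi_k=(\varepsilon|e_k)$. The part of the noise orthogonal to
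$e_1,e_2,e_3$ only adds a constant to $\gamma_n$, so we discard it. In the basis
$(e_1,e_2,e_3)$, the response is then $y=(M+\xi_1,M+\xi_2,\xi_3-h)$. Fix a
value of the noise with $\xi_3\le-\tau$, and set
\[
\rho_1=(r,M+\xi_2,\xi_3-h),\qquad\rho_2=(r,r,\xi_3-h),\qquad\rho_3=(r,r,h).
\]
For large $M$, the vector $y-\rho_m$ is a combination of $x_1,\dots,x_m$ with
positive coefficients. Indeed, when $m=3$ the coefficient of $x_3$ is
$(2h-\xi_3)/\sin\theta>0$, and all other coefficients are $M+O(1)$. Moreover,
$(x_j|\rho_m)=r$ for $j\le m$. The gradient of the convex criterion
\eqref{eq:lasso} thus vanishes at these coefficients, and $\rho_m$ is the
residual of $\est m$.

We have $|\rho_1|\to\infty$ as $M\to\infty$, and
$|\rho_2|^2-|\rho_3|^2\ge2h\tau>\kappa\tau^2$. Hence $\mh=3$ for large $M$.
The third coordinate of the fit is then $\xi_3-2h$, while that of the signal
is $-h$, so
\[
\n{\est\mh-\bb^*}_n^2\ge(h-\xi_3)^2\ge h^2+2h\tau=(1+\eta)h^2+\tau^2/\eta .
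\]
In \eqref{eq:roche}, take $m=2$ and $\bb=(M,M,0)$. Then $\n{\bb-\bb^*}_n=h$,
$\tilde\kappa_n^{(2)}(2)=1$ and $D_2(\bb)=2r^2\le4A^2\tau^2$. As $\eta<1$, the
right-hand side of \eqref{eq:roche} is at most
$(1+\eta)h^2+(18A^2+6\kappa)\tau^2$. So, whenever $\xi_3\le-\tau$, inequality
\eqref{eq:roche} fails for all large $M$. By Fatou's lemma, the lower limit of
the failure probability as $M\to\infty$ is at least
$\mathbb P(\xi_3\le-\tau)=\mathbb P(Z\ge\sqrt{\log n})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pred}}
\label{pf:pred}

\begin{proof}
The operators $T_i=\bX_i\otimes\bX_i-\cov$ are independent and centered. In
Hilbert--Schmidt norm, the inequalities of Minkowski and Jensen and
\eqref{eq:mom} give
\[
\mathbb E\n{T_i}_{HS}^\ell\le2^\ell\,\mathbb E\n{\bX_1}^{2\ell}
\le\frac{\ell!}2(2v)^2(2c)^{\ell-2}.
\]
Apply Proposition~\ref{prop:pinelis} with $B^2=4nv^2$, $L=2c$ and
$x=n\mu_n/2$. With the announced probability, Theorem~\ref{thm:main} applies
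and $\n{n^{-1}\sum_iT_i}_{HS}\le\mu_n/2$, so that
\begin{equation}\label{eq:close}
\big|\n\bu_n^2-\n\bu_\cov^2\big|\le\frac{\mu_n}2\n\bu^2
\qquad\text{for all }\bu\in\bH .
\end{equation}
On $\bH^{(N_n)}$ the right-hand side is at most $\n\bu_\cov^2/2$. On this
space, each of $\n\cdot_n$ and $\n\cdot_\cov$ is thus at most $\sqrt2$ times the
other. In particular $\tilde\kappa_n^{(m)}(s)^2\ge\kappa^{(m)}(s)^2/2$.

Let $W=\n{\bw_m}_\cov^2+\mu_n\n{\bw_m}^2$. By \eqref{eq:close}, both
$\n{\bw_m}_n$ and $\n{\bw_m}_\cov$ are at most $\sqrt W$. If
$\bu\in\bH^{(N_n)}$, then $\bu-\bb^*+\bw_m\in\bH^{(N_n)}$, and hence
\[
\n{\bu-\bb^*}_\cov\le\sqrt2\,\n{\bu-\bb^*+\bw_m}_n+\sqrt W
\le\sqrt2\,\n{\bu-\bb^*}_n+(1+\sqrt2)\sqrt W .
\]
The same holds with the two norms exchanged. Squaring, we get
\[
\n{\est\mh-\bb^*}_\cov^2\le4\n{\est\mh-\bb^*}_n^2+12W,\qquad
\n{\bb-\bb^*}_n^2\le4\n{\bb-\bb^*}_\cov^2+12W .
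\]
The result follows by chaining these two inequalities through
\eqref{eq:main} with $\eta=2$, which reads
$\n{\est\mh-\bb^*}_n^2\le3\n{\bb-\bb^*}_n^2+2D_m(\bb)+4\kappa m\tau^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mu}}
\label{pf:mu}

\begin{proof}
Use the canonical basis, and let $\bX_i=(U_i,S_iU_i,2V_i)$. Here $U_i,V_i,S_i$
are independent signs, $U_i$ and $V_i$ are symmetric, and
$\mathbb P(S_i=-1)=n^{-2}$. The eigenvalues of $\cov$ are $4$, $2-2n^{-2}$ and
$2n^{-2}$. Take $\bb^*=(M,-M,0)$. At $m=3$ and $\bb=\bb^*$, the bound in
question is finite and independent of $M$, since $\bw_3=0$ and $\cov$ is
invertible. With probability at least $1-1/n$, all the $S_i$ equal $1$. On this
event $Y_i=\varepsilon_i$ for all $i$, so the estimator does not depend on $M$
and $\n{\est\mh-\bb^*}_\cov\to\infty$ as $M\to\infty$. Fatou's lemma gives the
claim.
\end{proof}

\section{Control of the empirical process}
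\label{sec:noise}

\begin{lemma}\label{lem:noise}
With probability at least $1-1/n$, for all $k\le N_n$ and all
$\bu\in\bH^{(k)}$,
\[
|\nu_n(\bu)|\le2\tau\sqrt k\,\n\bu_n .
\]
\end{lemma}

\begin{proof}
Condition on the design. The images of the spaces $\bH^{(k)}$ under
$\bu\mapsto(\ps\bu{\bX_i})_{i\le n}$ are nested, and the $k$-th has dimension at
most $k$. So $\R^n$ has an orthonormal basis $e_1,\dots,e_n$ whose first $k$
vectors span a space containing the $k$-th image, for every $k\le N_n$. Put
$\xi_l=(\varepsilon|e_l)$. By the Cauchy--Schwarz inequality,
\[
|\nu_n(\bu)|\le(\xi_1^2+\dots+\xi_k^2)^{1/2}\,\n\bu_n
\qquad\text{for }\bu\in\bH^{(k)} .
\]
Each $\xi_l$ is $\mathcal N(0,\sigma^2/n)$, and
$\mathbb P(|Z|>x)\le e^{-x^2/2}$ for $x\ge0$. Therefore
$\mathbb P(\max_l|\xi_l|>2\tau)\le ne^{-2\log n}=1/n$.
\end{proof}

\section{A tail inequality}

The following form of Bernstein's inequality is used only for
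Theorem~\ref{thm:pred}.

\begin{proposition}[see {\citealp[Theorem~3.3]{P94}}]\label{prop:pinelis}
Let $T_1,\dots,T_n$ be independent centered random variables in a separable
Hilbert space. Suppose that, for some $B,L>0$,
$\sum_i\mathbb E\n{T_i}^\ell\le\frac{\ell!}2B^2L^{\ell-2}$ for all integers
$\ell\ge2$. Then, for all $x>0$,
\[
\mathbb P\Big(\Big\|\sum_{i=1}^nT_i\Big\|\ge x\Big)
\le2\exp\Big(-\frac{x^2}{2(B^2+Lx)}\Big).
\]
\end{proposition}

\end{document}
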